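# The Gorenstein Govorov–Lazard theorem over commutative noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all commutative noetherian rings over which every Gorenstein flat module is a direct limit of finitely generated Gorenstein projective modules. This happens exactly when each localization at a maximal ideal is Gorenstein or has only flat Gorenstein flat modules. In particular, the theorem of Holm and Jørgensen holds without the henselian and dualizing complex hypotheses, and with a stronger conclusion. We also settle the analogous problem in each Gorenstein flat dimension, classify the commutative virtually Gorenstein rings, and answer a question of Christensen, Foxby and Holm.

## 1. Introduction

All rings are commutative and noetherian. Let $\mathcal G$ be the class of totally reflexive (finitely generated Gorenstein projective) $R$-modules. Let $\mathcal G_n$ be the class of finitely generated modules of G-dimension at most $n$, and put $\mathcal G_\infty=\bigcup_n\mathcal G_n$. Let $\mathcal{GF}$ be the class of Gorenstein flat modules, and $\mathcal{GF}_n$ the class of modules of Gorenstein flat dimension at most $n$. The ring is *G-regular* if all modules in $\mathcal G$ are projective.

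We write $\varinjlim\mathcal X$ for the class of direct limits of modules in $\mathcal X$, and $\operatorname{thick}(X,Y)$ for the thick subcategory of the derived category generated by $X$ and $Y$.

The Gorenstein analogue of the Govorov–Lazard theorem is the equality $\mathcal{GF}=\varinjlim\mathcal G$.

### Previously known results

* The equality holds over Gorenstein rings of finite Krull dimension, by Enochs and Jenda [EJ, 10.3.8]. Dey, Hrbek and Le Gros [DHL] proved $\mathcal{GF}_n=\varinjlim\mathcal G_n$ for all $n$ over Gorenstein rings.
* Over Artin algebras the equality characterizes virtually Gorenstein algebras, and it can fail; see Beligiannis and Krause [BK].
* Holm and Jørgensen [HJ, Theorem A] proved that it fails over a local ring that is neither Gorenstein nor G-regular, **provided that the ring is henselian and has a dualizing complex**.
* Over a ring with a dualizing complex $D$, all Gorenstein projective modules are projective if and only if $\operatorname{thick}(R,D)=\mathsf D^b(\operatorname{mod}R)$, by Iyengar and Krause [IK]. Kimura, Mifune, Otake and Takahashi [KMOT] call rings whose Gorenstein projective modules are all projective *strongly G-regular*. They show that a G-regular artinian local ring need not be strongly G-regular.

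The proof in [HJ] uses the dualizing complex to know that $\mathcal{GF}$ is closed under products. This is unsettled for general commutative noetherian rings; see [DH]. It uses the henselian hypothesis to obtain minimal approximations, to which a theorem of Christensen, Piepmeyer, Striuli and Takahashi [CPST] applies. The recent generalization of that theorem by Mifune and Tanigawa [MT, Theorem 2.4] also assumes minimality. Christensen, Foxby and Holm [CFoH, §5] asked whether an arbitrary precover suffices.

### New results

**Theorem A.** *Let $(R,\mathfrak m,k)$ be a non-Gorenstein local ring and $E$ the injective hull of $k$. Assume that $R$ is not G-regular or, more generally, that $k\notin\operatorname{thick}(R,E)$. Then there is a countably generated module that is Gorenstein projective, Gorenstein flat and locally free on the punctured spectrum, but does not belong to $\varinjlim\mathcal G_\infty$.*

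This removes both extra hypotheses from [HJ, Theorem A]. It also gives a countably generated module, and excludes it from a larger class of direct limits.

**Theorem B.** *For every commutative noetherian ring $R$, the following are equivalent.*

1. $\mathcal{GF}=\varinjlim\mathcal G$.
2. $\mathcal{GF}\subseteq\varinjlim\mathcal G_\infty$.
3. *For each maximal ideal $\mathfrak m$, either $R_\mathfrak m$ is Gorenstein or every Gorenstein flat $R_\mathfrak m$-module is flat.*
4. *If a prime $\mathfrak p$ lies in a maximal ideal $\mathfrak m$ with $R_\mathfrak m$ not Gorenstein, then $k(\mathfrak p)\in\operatorname{thick}(R_\mathfrak p,E(R/\mathfrak p))$ in $\mathsf D(R_\mathfrak p)$.*

**Theorem C.** *Let $n\ge0$. Then $\mathcal{GF}_n=\varinjlim\mathcal G_n$ if and only if (1)–(4) hold and $\operatorname{depth}R_\mathfrak p\ge\min\{n,\operatorname{ht}\mathfrak p-1\}$ for all primes $\mathfrak p$.*

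Let $\mathcal{GP}$ and $\mathcal{GI}$ be the classes of Gorenstein projective and Gorenstein injective modules. Following [ZAD, 3.9], a ring of finite Krull dimension is *virtually Gorenstein* if the Ext-orthogonal classes $\mathcal{GP}^\perp$ and ${}^\perp\mathcal{GI}$ coincide.

**Theorem D.** *If $\dim R<\infty$, then (1)–(4) are also equivalent to each of the following.*

5. $\mathcal{GP}\subseteq\varinjlim\mathcal G$.
6. *For each maximal ideal $\mathfrak m$, the ring $R_\mathfrak m$ is Gorenstein or strongly G-regular.*
7. *$R$ is virtually Gorenstein.*

The next theorem answers the question in [CFoH] and removes the henselian hypothesis from [HJ, Theorem B].

**Theorem E.** *For every local ring $(R,\mathfrak m,k)$, the following are equivalent.*

* (i) *$k$ has a $\mathcal G$-precover.*
* (ii) *Every finitely generated module has a $\mathcal G$-precover.*
* (iii) *Every finitely generated module has a $\mathcal G$-preenvelope.*
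* (iv) *$R$ is Gorenstein or G-regular.*

For henselian local rings with a dualizing complex, (1)⇔(3) follows from [EJ] and [HJ]. For artinian rings, Theorem D follows from these and [BK]. The equivalence (3)⇔(4) is a version of the Iyengar–Krause criterion without a dualizing complex.

The proofs replace minimal approximations by a direct limit of copies of one precover (§3). They replace products of Gorenstein flat modules by one universal totally acyclic complex (§4).

## 2. Preliminaries

Complexes are indexed homologically. Put $C_jX=\operatorname{Coker}(X_{j+1}\to X_j)$ and $X^*=\operatorname{Hom}_R(X,R)$. Write $[X,Y]$ for the module of homotopy classes of chain maps.

A complex $P$ of flat modules is *F-totally acyclic* if $P$ and $P\otimes I$ are acyclic for all injective modules $I$. The Gorenstein flat modules are the modules $C_0P$ for such $P$.

Let $\mathcal T=\mathcal T(R)$ be the class of complexes $T$ of finitely generated projective modules with $T$ and $T^*$ acyclic. The modules in $\mathcal G$ are the modules $C_0T$ with $T\in\mathcal T$. We have $T\otimes Y\cong\operatorname{Hom}(T^*,Y)$ for each module $Y$, so these complexes are F-totally acyclic.

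We use the following facts.

**(2.1)** If $P$ is a complex of flat modules, then $P\otimes-$ preserves quasi-isomorphisms of bounded complexes. Hence the bounded complexes $N$ with $P\otimes N$ acyclic form a thick subcategory of $\mathsf D^b(\operatorname{Mod}R)$. The same holds for $\operatorname{Hom}(Q,-)$ and $\operatorname{Hom}(-,I)$, where $Q$ is a complex of projectives and $I$ a complex of injectives. If $P$ is acyclic, then
$$H_{j+i}(P\otimes Y)=\operatorname{Tor}_i(C_jP,Y)\qquad(i\ge1).$$

**(2.2)** F-total acyclicity is preserved by localization and by restriction along $R\to R_\mathfrak p$. This is because both operations preserve flat modules and injective modules.

**(2.3)** We refer to [C] and [AM] for G-dimension. Each $\mathcal G_n$ is closed under extensions, summands and syzygies. A totally reflexive module of finite projective dimension is projective. Over a local ring, a finite G-dimension is at most $\operatorname{depth}R$. Over a Gorenstein local ring, every finitely generated module has finite G-dimension.

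If $N\in\mathcal G_n$ and $F$ is a resolution of $N$ by finitely generated projectives, there is $T\in\mathcal T$ with $T_{\ge n}=F_{\ge n}$. This *complete resolution* of $N$ is unique up to homotopy equivalence.

A finitely generated module that has finite G-dimension at every maximal ideal has finite G-dimension [AIL, 3.3 and 6.3.4].

**(2.4)** Let $\mathcal X$ be a class of finitely generated modules that contains $R$ and is closed under extensions and summands. By [L, 2.1] and [AT, 2.3], the following are equivalent for a module $M$:

* $M\in\varinjlim\mathcal X$;
* every map from a finitely generated module to $M$ factors through a module in $\mathcal X$;
* $\operatorname{Tor}_1(M,Y)=0$ for every module $Y$ with $\operatorname{Tor}_1(\mathcal X,Y)=0$.

The class $\mathcal{GF}$ is closed under direct limits [ŠŠ, 4.12]. Taking $n$th syzygies in the canonical free resolutions, which commute with direct limits, gives $\varinjlim\mathcal G_n\subseteq\mathcal{GF}_n$.

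**(2.5)** A module $Y$ has flat dimension at most $n$ if $\operatorname{Tor}_i^{R_\mathfrak p}(k(\mathfrak p),Y_\mathfrak p)=0$ for all primes $\mathfrak p$ and all $i>n$ [AF, 5.3.F].

**(2.6)** If $\dim R<\infty$, a complex of projective modules is totally acyclic if and only if it is F-totally acyclic [MS, 4.20].

## 3. Precovers of the residue field

In this section and the next, $(R,\mathfrak m,k)$ is local and $E=E(k)$.

**Proposition 3.1.** *If $k$ has a $\mathcal G$-precover and $R$ is not G-regular, then $R$ is Gorenstein.*

Step 1 below adapts the proof of Wakamatsu's lemma. Step 2 plays the role of the finiteness arguments in [CPST] and [MT], but applies to an infinitely generated module.

*Proof.* Let $\pi\colon Z\to k$ be a $\mathcal G$-precover. Choose $T\in\mathcal T$ with $C_0T$ not free. By (2.3), no $C_jT$ is free. Put $V=T^*$ and $B_j=C_{-j-1}T$. Naturally in the module $M$,
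$$H_j(V\otimes M)=H_j\operatorname{Hom}(T,M)=\operatorname{Ext}^1(B_j,M).$$
In particular, $H_j(V\otimes k)\neq0$ for every $j$.

*Step 1. There are a direct limit $Y$ of a sequence $Z\to Z\to\cdots$ and a map $Y\to k$ such that $V\otimes Y\to V\otimes k$ is a quasi-isomorphism.*

A $j$-cycle of $\operatorname{Hom}(T,k)$ is a map $C_{-j}T\to k$, and this lifts along $\pi$. Hence
$$\pi_*\colon\operatorname{Ext}^1(B_j,Z)\to\operatorname{Ext}^1(B_j,k)$$
is surjective. Let $N_j$ be its kernel, and choose generators $\xi_1,\dots,\xi_r$ of $N_j$. The class $\xi=(\xi_i)\in\operatorname{Ext}^1(B_j^r,Z)$ is represented by an exact sequence
$$0\to Z\xrightarrow{\iota}Z'\to B_j^r\to0,$$
and $Z'\in\mathcal G$.

Since $\pi_*\xi=0$, we have $\pi=\pi'\iota$ for some $\pi'\colon Z'\to k$. Since $\pi$ is a precover, $\pi'=\pi g$ for some $g\colon Z'\to Z$. The endomorphism $f_j=g\iota$ satisfies $\pi f_j=\pi$. It kills $N_j$, because $\iota_*\xi=0$.

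Choose a sequence $j_1,j_2,\dots$ in which every integer occurs infinitely often, and set
$$Y=\varinjlim\bigl(Z\xrightarrow{f_{j_1}}Z\xrightarrow{f_{j_2}}Z\to\cdots\bigr).$$
The copies of $\pi$ induce a map $Y\to k$. For each $j$, the map $H_j(V\otimes Y)\to H_j(V\otimes k)$ is surjective. Its kernel is the direct limit of a sequence of copies of $N_j$ in which infinitely many transition maps vanish. So the kernel is zero.

*Step 2. The Bass numbers $\mu^i=\dim_k\operatorname{Ext}^i(k,R)$ have finite sum.*

The module $A=H_0(V\otimes Z\otimes E)$ is artinian, so $a=\dim_kA/\mathfrak mA$ is finite. The module $H_0(V\otimes Y\otimes E)$ is a direct limit of copies of $A$. Therefore
$$\dim_k\bigl(k\otimes H_0(V\otimes Y\otimes E)\bigr)\le a.\tag{3.a}$$

Let $L$ be a free resolution of $E$. By Matlis duality, $H_i(k\otimes L)\cong k^{\mu^i}$, and
$$\operatorname{Tor}_i(Z,E)\cong\operatorname{Hom}(\operatorname{Ext}^i(Z,R),E)=0\qquad(i>0).$$
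Hence $\operatorname{Tor}_i(Y,E)=0$ for $i>0$.

Fix $n\ge0$, and let $W=\bigoplus_{i=0}^n\Sigma^ik^{\mu^i}$ with zero differential. Since $k\otimes L$ is a complex of vector spaces, there is a split epimorphism of complexes $k\otimes L\to W$. Consider the composite
$$\alpha\colon Y\otimes L\to k\otimes L\to W.$$
The functor $-\otimes L$ preserves all quasi-isomorphisms. By Step 1, it follows that $H_0(V\otimes\alpha)$ is surjective.

Since $W$ vanishes above degree $n$, the map $\alpha$ factors through the bounded complex
$$0\to C_n(Y\otimes L)\to Y\otimes L_{n-1}\to\cdots\to Y\otimes L_0\to0.$$
This complex maps quasi-isomorphically to $Y\otimes E$. By (2.1), the vector space
$$H_0(V\otimes W)=\bigoplus_{i=0}^nH_{-i}(V\otimes k)^{\mu^i}$$
is thus a quotient of $H_0(V\otimes Y\otimes E)$. Each $H_{-i}(V\otimes k)$ is nonzero, so (3.a) gives $\sum_{i=0}^n\mu^i\le a$.

As $n$ is arbitrary, $\mu^i=0$ for $i\gg0$. Thus $R$ is Gorenstein. ∎

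**Proof of Theorem E.** Proposition 3.1 gives (i)⇒(iv). The implications (iv)⇒(ii) and (iv)⇒(iii) are known for all local rings [HJ, 2.5 and 2.6], and (ii)⇒(i) is trivial.

Assume (iii). The Auslander transpose is a duality of the stable category of finitely generated modules, and it preserves $\mathcal G$. Transposing a $\mathcal G$-preenvelope of $\operatorname{Tr}k$ gives a map $Z\to k$ with $Z\in\mathcal G$. Every map from a module in $\mathcal G$ to $k$ factors through it, modulo a map that factors through a free module. Adding the surjection $R\to k$ gives a precover $Z\oplus R\to k$. ∎

We shall use Proposition 3.1 in the following form.

**Corollary 3.2.** *Let $T\in\mathcal T$ and $0\ne v\in H_0(T\otimes k)$. Suppose that for every $T'\in\mathcal T$ the map*
$$[T,T']\to H_0(T'\otimes k),\qquad f\mapsto f_*v,$$
*is surjective. Then $R$ is Gorenstein.*

*Proof.* Since $\operatorname{Tor}_1(C_{-1}T,k)\ne0$, the ring is not G-regular. Under the identification $H_0(T\otimes k)=[T^*,k]$, the class $v$ is represented by a map $\pi\colon Z=C_0(T^*)\to k$.

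Let $S\in\mathcal T$ and $\varphi\colon C_0S\to k$. Apply the hypothesis to $T'=S^*$ and dualize. We obtain a chain map $h\colon S\to T^*$ such that $\varphi-\pi\circ C_0h$ factors through the free module $S_{-1}$. Hence $Z\oplus R\to k$ is a $\mathcal G$-precover, and Proposition 3.1 applies. ∎

## 4. A universal totally acyclic complex

Let $N$ be a bounded complex with finitely generated homology. Choose a quasi-isomorphism $F_N\to N$, where $F_N$ is a bounded below complex of finitely generated free modules. Put $N^\sharp=F_N^*$. The next lemma goes back to Jørgensen [J] and Neeman [N2].

**Lemma 4.1.** *For complexes $P$ of flat modules there are natural isomorphisms $[\Sigma^jN^\sharp,P]\cong H_j(P\otimes N)$.*

*Proof.* The complex $\operatorname{Hom}(N^\sharp,P)$ is the product totalization of the double complex $P\otimes F_N$. It maps to the product totalization of $P\otimes N$, which is the usual tensor product because $N$ is bounded.

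The cone of this map is the product totalization of $P\otimes W$, where $W=\operatorname{Cone}(F_N\to N)$ is acyclic and bounded below. Each $P_q\otimes W$ is acyclic. Given a cycle $(x_i)$ with $x_i\in P_{j-i}\otimes W_i$, start with $y_i=0$ for $i\ll0$ and solve
$$\pm d_Wy_{i+1}=x_i-d_Py_i$$
successively. This is possible because the right side is a $d_W$-cycle at each step. So every cycle is a boundary. ∎

The following construction is a finite Bousfield localization. It is modelled on [IK], with a Koszul complex on $E$ in place of the dualizing complex.

**Proposition 4.2.** *There are a complex $U$ of countably generated free modules and a class $u\in H_0(U\otimes k)$ with the following properties.*

* (a) *If $P$ is a complex of flat modules with $P$ and $P\otimes E$ acyclic, then $f\mapsto f_*u$ is an isomorphism $[U,P]\to H_0(P\otimes k)$.*
* (b) *$U$ is F-totally acyclic, and each element of $\mathfrak m$ acts null-homotopically on $U$.*
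* (c) *$u=0$ if and only if $k\in\operatorname{thick}(R,E)$.*

*Proof.* Let $K$ be the Koszul complex on a generating set of $\mathfrak m$, and put $J=K\otimes E$. Then $J\in\operatorname{thick}(E)$. The homology of $J$ is artinian and killed by $\mathfrak m$, so it has finite length.

Put $X^0=k^\sharp$. Suppose that $X^n$ is a complex of countably generated free modules. For $S\in\{R,J^\sharp\}$ and $j\in\mathbb Z$, the module $[\Sigma^jS,X^n]$ is countably generated. This follows from Lemma 4.1, since by (2.1) we may replace $J$ by a bounded complex of finitely generated modules.

Choose countably many generators of each of these modules, and let $X^{n+1}$ be the cone of the resulting map $\bigoplus\Sigma^jS\to X^n$. The inclusions $X^n\subseteq X^{n+1}$ split degreewise, with free cokernels. Set $U=\bigcup_nX^n$. Let $u$ correspond to the inclusion $k^\sharp\to U$ under Lemma 4.1.

By construction, the transition maps on $H(X^n)$ and on $H(X^n\otimes J)$ vanish. So $U$ and $U\otimes J$ are acyclic.

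Let $P$ be a complex of flat modules with $P$ and $P\otimes J$ acyclic. By Lemma 4.1, $\operatorname{Hom}(X^{n+1}/X^n,P)$ is a product of acyclic complexes. The complexes $\operatorname{Hom}(X^n,P)$ therefore form a tower of surjective quasi-isomorphisms. Passing to the inverse limit gives
$$[U,P]\cong[k^\sharp,P]\cong H_0(P\otimes k),\qquad f\mapsto f_*u.$$
Since $J\in\operatorname{thick}(E)$, this proves (a).

We may take $P=U$ in the last display. Thus $\mathfrak m$ kills $[U,U]$, which is the second assertion of (b). Consequently $U$ is a direct summand of $U\otimes K$. So $U\otimes E$ is a direct summand of the acyclic complex $U\otimes J$.

For $\mathfrak p\ne\mathfrak m$, an element of $\mathfrak m\setminus\mathfrak p$ acts on $H(U\otimes E(R/\mathfrak p))$ both invertibly and as zero, so this homology vanishes. Every injective module is a direct sum of modules $E(R/\mathfrak p)$. This proves (b).

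If $k\in\operatorname{thick}(R,E)$, then $U\otimes k$ is acyclic by (2.1), so $u=0$.

Conversely, suppose $u=0$. Then $U$ is contractible by (a). In $\mathsf K(\operatorname{Proj}R)$, the object $k^\sharp\cong\Sigma^{-1}(U/X^0)$ therefore lies in the localizing subcategory generated by $R$ and $J^\sharp$. The objects $k^\sharp$, $R$ and $J^\sharp$ are compact by Lemma 4.1. A compact object in the localizing subcategory generated by a set of compact objects lies in the thick subcategory they generate [N1, 2.2]. Applying the exact functor $(-)^*$ and passing to $\mathsf D(R)$ gives
$$k\in\operatorname{thick}(R,J)\subseteq\operatorname{thick}(R,E).\qquad∎$$

**Proof of Theorem A.** If $k\in\operatorname{thick}(R,E)$, then $T\otimes k$ is acyclic for all $T\in\mathcal T$, and so $R$ is G-regular. Hence the first hypothesis of the theorem implies the second.

Assume $k\notin\operatorname{thick}(R,E)$, so that $u\ne0$. Put $t=\operatorname{depth}R$ and
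$$M=C_{-t-1}U.$$
This module is countably generated and Gorenstein flat. It is Gorenstein projective by (2.6). For $\mathfrak p\neq\mathfrak m$ the complex $U_\mathfrak p$ is contractible, so $M_\mathfrak p$ is projective and hence free.

Suppose that $M\in\varinjlim\mathcal G_\infty$. Tor commutes with direct limits, so there are $N\in\mathcal G_\infty=\mathcal G_t$ and a map $N\to M$ such that
$$u\in H_0(U\otimes k)=\operatorname{Tor}_{t+1}(M,k)$$
is the image of some $v\in\operatorname{Tor}_{t+1}(N,k)$.

Let $F$ be a resolution of $N$ by finitely generated free modules, indexed to start in degree $-t-1$. Lift $N\to M$ to a chain map $F\to U_{\ge-t-1}$. By (2.3), there is $T\in\mathcal T$ with $T_{\ge-1}=F_{\ge-1}$. Each complex $\operatorname{Hom}(T,U_i)\cong T^*\otimes U_i$ is acyclic. So the map $T_{\ge-1}\to U_{\ge-1}$ extends, one degree at a time, to a chain map $g\colon T\to U$. Now $v\in H_0(T\otimes k)$ and $g_*v=u$. In particular, $v\ne0$.

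Let $T'\in\mathcal T$ and $w\in H_0(T'\otimes k)$. By Proposition 4.2(a), there is $f\colon U\to T'$ with $w=f_*u=(fg)_*v$. By Corollary 3.2, $R$ is Gorenstein. This is a contradiction. ∎

## 5. The classification

Now $R$ is an arbitrary commutative noetherian ring.

**Proof of Theorem B.** The implication (1)⇒(2) is trivial.

**(2)⇒(3).** By (2.2), a Gorenstein flat $R_\mathfrak m$-module is Gorenstein flat over $R$. Localizing a direct system shows that (2) passes to $R_\mathfrak m$. So we may assume that $R$ is local and not Gorenstein. Put $t=\operatorname{depth}R$.

By Theorem A, $R$ is G-regular. Hence every module in $\mathcal G_\infty=\mathcal G_t$ has projective dimension at most $t$. By (2), every Gorenstein flat module has flat dimension at most $t$. If $P$ is F-totally acyclic, then $C_0P$ is a $t$-th syzygy in a flat resolution of $C_{-t}P$. So $C_0P$ is flat.

**(3)⇒(4).** Let $\mathfrak p\subseteq\mathfrak m$ with $R_\mathfrak m$ not Gorenstein. Let $(U,u)$ be given by Proposition 4.2 for $R_\mathfrak p$. By (2.2), $U$ is F-totally acyclic over $R_\mathfrak m$, so its cokernels are flat by (3). Thus $U\otimes k(\mathfrak p)$ is acyclic and $u=0$. Apply Proposition 4.2(c).

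**(4)⇒(3).** Let $R_\mathfrak m$ be non-Gorenstein, and let $P$ be F-totally acyclic over it. By (4), (2.1) and (2.2), the complex $P\otimes k(\mathfrak p)$ is acyclic for every $\mathfrak p\subseteq\mathfrak m$. So $C_0P$ is flat by (2.5).

**(3)⇒(1).** Let $Y$ be a module with $\operatorname{Tor}_1(\mathcal G,Y)=0$. Equivalently, $T\otimes Y$ is acyclic for all $T\in\mathcal T$. By (2.4), it suffices to show that $(P\otimes Y)_\mathfrak m$ is acyclic for every F-totally acyclic $P$ and every maximal ideal $\mathfrak m$.

If $R_\mathfrak m$ is not Gorenstein, then $P_\mathfrak m$ has flat cokernels and the assertion is clear.

Let $R_\mathfrak m$ be Gorenstein. It suffices to show that $Y_\mathfrak m$ has finite flat dimension. By (2.5), this follows from
$$\operatorname{Tor}_i^{R_\mathfrak p}(k(\mathfrak p),Y_\mathfrak p)=0\qquad\text{for }\mathfrak p\subseteq\mathfrak m\text{ and }i>\operatorname{ht}\mathfrak p.\tag{5.a}$$

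If $R_\mathfrak p$ is regular, (5.a) is clear. Otherwise $R_\mathfrak p$ is a singular Gorenstein ring, and a high syzygy of $k(\mathfrak p)$ is a non-free totally reflexive $R_\mathfrak p$-module. For each maximal ideal $\mathfrak n\supseteq\mathfrak p$, this module is Gorenstein flat but not flat over $R_\mathfrak n$. By (3), all these rings $R_\mathfrak n$ are Gorenstein.

It follows that $R/\mathfrak p$ has finite G-dimension at every maximal ideal. By (2.3), it has a complete resolution $T\in\mathcal T(R)$. Then $T_\mathfrak p$ is a complete resolution of $k(\mathfrak p)$, whose G-dimension over $R_\mathfrak p$ is at most $\operatorname{ht}\mathfrak p$. By uniqueness of complete resolutions, for $i>\operatorname{ht}\mathfrak p$ we get
$$\operatorname{Tor}_i^{R_\mathfrak p}(k(\mathfrak p),Y_\mathfrak p)\cong H_i(T\otimes Y)_\mathfrak p=0.\qquad∎$$

**Proof of Theorem C.** Let $\mathcal F_n$ be the class of modules of flat dimension at most $n$, and $\mathcal P_n$ its subclass of finitely generated modules. Hrbek and Le Gros [HL, Theorem B] proved that $\mathcal F_n=\varinjlim\mathcal P_n$ if and only if the stated depth inequalities, called $(C_{n+1})$, hold.

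By [CFrH, 2.17 and 2.19], each $N\in\mathcal G_n$ and each $M\in\mathcal{GF}_n$ fit into exact sequences
$$0\to N\to N'\to G\to0,\qquad 0\to M\to H\to M'\to0,$$
with $N'\in\mathcal P_n$, $G\in\mathcal G$, $H\in\mathcal F_n$ and $M'\in\mathcal{GF}$.

Suppose $\mathcal{GF}_n=\varinjlim\mathcal G_n$. Then (2) holds. Let $X\in\mathcal F_n$. Every map from a finitely generated module to $X$ factors through some $N\in\mathcal G_n$. We have $\operatorname{Ext}^1(\mathcal G,X)=0$, because $T^*\otimes X$ is acyclic for $T\in\mathcal T$. So the map $N\to X$ extends to $N'$. By (2.4), $\mathcal F_n=\varinjlim\mathcal P_n$.

Conversely, assume (1) and $\mathcal F_n=\varinjlim\mathcal P_n$. Let $M\in\mathcal{GF}_n$, and let $Y$ satisfy $\operatorname{Tor}_1(\mathcal G_n,Y)=0$. Then $\operatorname{Tor}_1(H,Y)=0$, since $H\in\varinjlim\mathcal P_n$. Also $\operatorname{Tor}_2(M',Y)=0$, since $M'\in\varinjlim\mathcal G$ and $\mathcal G$ is closed under syzygies. Hence $\operatorname{Tor}_1(M,Y)=0$, and $M\in\varinjlim\mathcal G_n$ by (2.4). ∎

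## 6. Virtually Gorenstein rings

Assume $d=\dim R<\infty$. We use four further results.

**(6.1)** Flat modules have projective dimension at most $d$ (Jensen, Raynaud–Gruson; see [RG]).

**(6.2)** For every complex $P$ of flat modules, there is a chain map $Q\to P$ from a complex of projectives whose cone is acyclic with flat cycles. An acyclic complex of projectives with flat cycles is contractible [N2, 8.1 and 8.6].

In particular, $Q\otimes Y\to P\otimes Y$ is a quasi-isomorphism for every module $Y$. If $P$ is F-totally acyclic, then $Q$ is totally acyclic by (2.6).

**(6.3)** By [ŠŠ, 4.9 and 5.6] and (2.6), every module $Y$ fits into exact sequences
$$0\to Y'\to X\to Y\to0,\qquad0\to Y\to X'\to Y''\to0,$$
with $X\in\mathcal{GP}$, $Y'\in\mathcal{GP}^\perp$, $X'\in\mathcal{GI}$ and $Y''\in{}^\perp\mathcal{GI}$.

**(6.4)** A module $X$ has injective dimension at most $n$ if $\operatorname{Ext}^i_R(k(\mathfrak p),X)=0$ for all primes $\mathfrak p$ and all $i>n$ [CI, 1.1].

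A module $Y$ lies in $\mathcal{GP}^\perp$ exactly when $\operatorname{Hom}(Q,Y)$ is acyclic for all totally acyclic complexes $Q$ of projectives. It lies in ${}^\perp\mathcal{GI}$ exactly when $\operatorname{Hom}(Y,I)$ is acyclic for all totally acyclic complexes $I$ of injectives.

Both classes therefore have the two-out-of-three property for short exact sequences. Both contain all modules of finite projective or finite injective dimension. The first is closed under products, and the second under direct sums.

The character dual of an F-totally acyclic complex is a totally acyclic complex of injectives. Hence
$$P\otimes Y\text{ is acyclic if $P$ is F-totally acyclic and }Y\in{}^\perp\mathcal{GI}.\tag{6.a}$$
Thus both classes are contained in
$$\mathcal W=\{Y:\operatorname{Hom}(T,Y)\text{ is acyclic for all }T\in\mathcal T\},$$
which also has the two-out-of-three property.

**Lemma 6.5.** *Let $(S,\mathfrak n,k)$ be local, with $(U,u)$ as in Proposition 4.2. If $u\neq0$ and every $H_j(U\otimes k)$ is finite-dimensional, then $S$ is Gorenstein.*

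*Proof.* In each $U_j\otimes k$, choose a basis of a complement of the cycles and lift it to $U_j$. These lifts define a chain map $D\to U$, where $D$ is a direct sum of shifts of the complex $S\xrightarrow{1}S$. The map $D\otimes k\to U\otimes k$ is injective, with cokernel isomorphic to $H(U\otimes k)$.

Adding lifts of a basis of $H_j(U\otimes k)$ gives a map of free modules $D_j\oplus S^{h_j}\to U_j$, with $h_j$ finite. It is bijective modulo $\mathfrak n$, hence modulo every power of $\mathfrak n$, hence after $\mathfrak n$-adic completion. We obtain a degreewise split exact sequence
$$0\to\widehat D\to\widehat U\to T\to0,$$
where $T$ is a complex of finitely generated free $\widehat S$-modules. Since $\widehat D$ is contractible, $\widehat U\to T$ is a homotopy equivalence.

The cone of $U\to T$ is a complex of flat $S$-modules that becomes acyclic on tensoring with $k$. By (2.1), it also becomes acyclic on tensoring with the Koszul complex $K$ on generators of $\mathfrak n$, or with any module of finite length. Taking direct limits, the same holds for $E=E(k)$.

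So $T\otimes K$ and $T\otimes E$ are acyclic. The first fact and Nakayama's lemma show that $T$ is acyclic. The second and Matlis duality show that $\operatorname{Hom}_{\widehat S}(T,\widehat S)$ is acyclic. Thus $T\in\mathcal T(\widehat S)$. The image $v\in H_0(T\otimes k)$ of $u$ is nonzero.

Let $T'\in\mathcal T(\widehat S)$. It is an acyclic complex of flat $S$-modules, and $T'\otimes_SE=T'\otimes_{\widehat S}E$ is acyclic. By Proposition 4.2(a), every class in $H_0(T'\otimes k)$ equals $f_*u$ for some $f\colon U\to T'$. The terms of $T'$ are complete, so $f$ extends to $\widehat U$ and hence factors through $T$ up to homotopy. By Corollary 3.2, $\widehat S$ is Gorenstein, and therefore so is $S$. ∎

**Proof of Theorem D.**

**(1)⇔(5).** We have $\mathcal{GP}\subseteq\mathcal{GF}$ by (2.6), so (1) implies (5). Conversely, let $P$ be F-totally acyclic and take $Q\to P$ as in (6.2). Then $\operatorname{Tor}_1(C_0P,-)\cong\operatorname{Tor}_1(C_0Q,-)$. So (5) implies (1) by (2.4).

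**(3)⇔(6).** Work over $R_\mathfrak m$. If all Gorenstein flat modules are flat, then every totally acyclic complex of projectives has flat cycles, and so is contractible. Conversely, suppose that all such complexes are contractible. By (6.2), $P\otimes Y$ is then acyclic for every F-totally acyclic $P$ and every module $Y$. So $C_0P$ is flat.

**(1)⇒(7).** Let $Y\in\mathcal W$. We show that $Y$ lies in both $\mathcal{GP}^\perp$ and ${}^\perp\mathcal{GI}$. Take the sequences in (6.3). Then $X,X'\in\mathcal W$.

For $T\in\mathcal T$, every map $C_0T\to X$ factors through $T_{-1}$, because $\operatorname{Hom}(T,X)$ is acyclic. Since $X\in\varinjlim\mathcal G$, every map from a finitely generated module to $X$ therefore factors through a finitely generated projective module. So $X$ is flat. By (6.1), $X\in\mathcal{GP}^\perp$, and hence $Y\in\mathcal{GP}^\perp$.

To treat $X'$, let $\mathfrak p$ be a prime. There are two cases.

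* Suppose that $\mathfrak p$ lies in a maximal ideal at which $R$ is not Gorenstein. Both $R_\mathfrak p$ and $E(R/\mathfrak p)$ belong to ${}^\perp\mathcal{GI}$. By (4) and (2.1), so does $k(\mathfrak p)$. Thus $\operatorname{Ext}^{i}(k(\mathfrak p),X')=0$ for $i>0$.
* Otherwise $R/\mathfrak p\in\mathcal G_d$ by (2.3). Since $X'\in\mathcal W$, we have $\operatorname{Ext}^i(R/\mathfrak p,X')=0$ for $i>d$. Now
$$\operatorname{RHom}(k(\mathfrak p),X')\simeq\operatorname{RHom}(R_\mathfrak p,\operatorname{RHom}(R/\mathfrak p,X')),$$
so (6.1) gives $\operatorname{Ext}^i(k(\mathfrak p),X')=0$ for $i>2d$.

By (6.4), $X'$ has finite injective dimension. So $X'\in{}^\perp\mathcal{GI}$, and hence $Y\in{}^\perp\mathcal{GI}$.

**(7)⇒(3).** Put $\mathcal V=\mathcal{GP}^\perp={}^\perp\mathcal{GI}$. This class is closed under both products and direct sums. Fix a maximal ideal $\mathfrak m$, and put $S=R_\mathfrak m$, $k=R/\mathfrak m$ and $E=E(k)$.

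*Case 1: $k\in\operatorname{thick}(S,E)$.* Since $S,E\in\mathcal V$, we have $k\in\mathcal V$. So $\mathcal V$ contains all $S$-modules of finite length. For a finitely generated $S$-module $N$, the exact sequence
$$0\to\widehat N\to\prod_nN/\mathfrak m^nN\to\prod_nN/\mathfrak m^nN\to0$$
gives $\widehat N\in\mathcal V$.

Let $P$ be F-totally acyclic over $S$. By (2.2) and (6.a), the complex $P\otimes\widehat N\cong(P\otimes N)\otimes_S\widehat S$ is acyclic. By faithful flatness, $P\otimes N$ is acyclic. Hence $C_0P$ is flat.

*Case 2: $k\notin\operatorname{thick}(S,E)$.* Let $(U,u)$ be given by Proposition 4.2 for $S$. Then $u\ne0$. We show that $S$ is Gorenstein by verifying the remaining hypothesis of Lemma 6.5.

Apply (6.2) over $R$ to get $Q\to U$, with $Q$ totally acyclic over $R$. The cone of $Q_\mathfrak m\to U$ is an acyclic complex of projective $S$-modules with flat cycles. So this map is a homotopy equivalence. Consequently, $\operatorname{Hom}_S(U,B)\simeq\operatorname{Hom}_R(Q,B)$ is acyclic for every $S$-module $B$ in $\mathcal V$.

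By (6.3) over $S$, there is an exact sequence
$$0\to Y\to C_0P\to k\to0,$$
where $P$ is a totally acyclic complex of projective $S$-modules and $Y\in\mathcal{GP}(S)^\perp$. Totally acyclic complexes of projectives localize, by (2.2) and (2.6). Hence $Y\in\mathcal V$, and so $Y^{(\mathbb N)}\in\mathcal V$.

Let $\lambda\colon H_j(U\otimes k)\to k^{(\mathbb N)}$ be any linear map. It is induced by a chain map $U\to\Sigma^jk^{(\mathbb N)}$. Since $\operatorname{Hom}(U,Y^{(\mathbb N)})$ is acyclic, this lifts to a map $C_jU\to(C_0P)^{(\mathbb N)}$. Since $U$ is totally acyclic, the latter is induced by a chain map $U\to\Sigma^jP^{(\mathbb N)}$.

By Proposition 4.2(a),
$$[U,\Sigma^jP^{(\mathbb N)}]=[U,\Sigma^jP]^{(\mathbb N)}.$$
So, up to homotopy, this chain map has only finitely many nonzero components. Thus $\lambda$ has finite rank. As $\lambda$ was arbitrary, $H_j(U\otimes k)$ is finite-dimensional. Lemma 6.5 shows that $S$ is Gorenstein. ∎

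## 7. Two examples

**Failure.** Let $A$ be any non-Gorenstein local ring, and put $R=A[z]/(z^2)$. Then $R$ is not Gorenstein, and $R/(z)$ is a non-free totally reflexive module, as in [HJ, 2.8]. By Theorem A, $\mathcal{GF}_n\ne\varinjlim\mathcal G_n$ for every $n\ge0$. Here $A$ need not be henselian or have a dualizing complex.

**Both alternatives in one domain.** Let
$$R=\{f\in\mathbb C[t]: f'(0)=f''(0)=f'(1)=0\}.$$
This curve has two singular points. At $t=1$ it has an ordinary cusp, which is Gorenstein. The local ring $S$ at $t=0$ is not Gorenstein, because
$$\bar S=S/t^3S\cong\mathbb C[x,y]/(x,y)^2.$$

Let $k$ be the residue field of $S$, and let $E$ and $\bar E$ be its injective hulls over $S$ and $\bar S$. Then $\bar S\in\operatorname{thick}(S)$. Also $\bar E\in\operatorname{thick}(E)$, since $\bar E$ is the kernel of the surjection $t^3\colon E\to E$. The exact sequence
$$0\to k^3\to\bar S^2\to\bar E\to0$$
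gives $k\in\operatorname{thick}(S,E)$. Condition (4) is trivial at the zero ideal, so it holds for $R$.

Thus $R$ is virtually Gorenstein and satisfies $\mathcal{GF}_n=\varinjlim\mathcal G_n$ for all $n$. Yet $R$ is not Gorenstein, and the cusp gives it non-flat Gorenstein flat modules. So the alternative in Theorem B must be stated at each maximal ideal, even for domains.
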